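\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ls}{\lambda_\sharp}
\newcommand{\no}[1]{\|#1\|_{\Omega}}

\title{Dirac Dynamics of Honeycomb Wave Packets\\ from a Conservation Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fefferman and Weinstein \cite{FW14} showed that a wave packet of width
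$\delta^{-1}$, built on a Dirac point of a honeycomb Schr\"odinger operator
$H$, follows a two-dimensional Dirac system in every Sobolev norm up to
times $\delta^{-2+\varepsilon}$. We give a short proof which needs no
expansion of Floquet--Bloch modes or spectral projections, and no corrector.
If $\mu_\star$ is the energy of the Dirac point, conservation of
$\|(H-\mu_\star)\psi\|$ keeps each component of the packet near the
degenerate eigenspace for all time. Projecting onto that eigenspace gives
the Dirac system. The error is $O(\delta+\delta^2|t|)$ for all $t$, with no
loss of derivatives.
\end{abstract}

\noindent\textbf{Key words.} Honeycomb lattice potential, Dirac point,
wave packet, effective dynamics, conservation law

\section{Introduction and Outline}\label{sec:intro}

Electrons in graphene, and light in honeycomb photonic lattices, can travel
like massless relativistic particles; see the review \cite{CN}. The basic
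continuum model is
\begin{equation}\label{schr}
 i\partial_t\psi=H\psi,\qquad H=-\Delta+V(\bx),\qquad \bx\in\R^2,
\end{equation}
with $V$ a honeycomb lattice potential. For generic $V$ of this kind,
Fefferman and Weinstein \cite{FW12} found a double Floquet--Bloch eigenvalue
$\mu_\star$, with eigenfunctions $\Phi_1,\Phi_2$, at each vertex $\bK$ of
the Brillouin zone. In \cite{FW14} they considered the data
\begin{equation}\label{data}
 \psi(\bx,0)=\delta\sum_{j=1}^2\alpha_{j0}(\delta\bx)\,\Phi_j(\bx),
\end{equation}
with $\alpha_0=(\alpha_{10},\alpha_{20})$ in the Schwartz class, and wrote
the solution as
\begin{equation}\label{form}
 \psi(\bx,t)=e^{-i\mu_\star t}\Big(\delta\sum_{j=1}^2
 \alpha_j(\delta\bx,\delta t)\,\Phi_j(\bx)+\eta^\delta(\bx,t)\Big).
\end{equation}
Here $\alpha=(\alpha_1,\alpha_2)$ has initial value $\alpha_0$ and solves
the Dirac system
\begin{equation}\label{dirac}
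 \partial_T\alpha_1=-\overline{\ls}\,(\partial_{X_1}+i\partial_{X_2})\alpha_2,
 \qquad
 \partial_T\alpha_2=-\ls\,(\partial_{X_1}-i\partial_{X_2})\alpha_1 ,
\end{equation}
with $\ls$ as in \eqref{lambda} below. Their main result
\cite[Theorem 5.1]{FW14} is that $\eta^\delta$ and all its spatial
derivatives tend to zero in $L^2$ like a power of $\delta$, uniformly for
$0\le t\le\rho\,\delta^{-2+\varepsilon}$. We prove it here in the stronger
form (Theorem \ref{main})
\[
 \|\eta^\delta(\cdot,t)\|_{H^s}\le C\,(\delta+\delta^2|t|)\,
 \|\alpha_0\|_{H^s},\qquad t\in\R,\quad s=2,4,6,\dots
\]

The idea is as follows. The packet is a superposition of waves
$e^{i\kappa\cdot\bx}u(\bx,t)$, with $|\kappa|$ of order $\delta$ and
$u(\cdot,0)$ in the span of $\Phi_1,\Phi_2$. At $t=0$ the operator
$H-\mu_\star$ sends such a wave to one of size $O(|\kappa|)$, and this size
is conserved. Since $\mu_\star$ is isolated in the $\bK$-pseudo-periodic
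spectrum, $u$ remains within $O(|\kappa|)$ of the span forever. The part of
$u$ outside the span acts on the part inside only through a coupling of size
$O(|\kappa|)$. So the two coordinates of $u$ along $\Phi_1,\Phi_2$ obey a
closed $2\times2$ system, up to a forcing $O(|\kappa|^2)$. By rotational
symmetry, that system is the Fourier transform of \eqref{dirac}.

For comparison, we describe three earlier approaches.
\begin{enumerate}
\item \textbf{Expansion in Floquet--Bloch modes.} The proof in \cite{FW14}
expands the error over all bands and estimates four spectral regions
separately. It uses the asymptotics of the modes near $\bK$, where they are
discontinuous, together with Poisson summation, integration by parts in
time, Weyl's law and the Lipschitz continuity of the bands. Xie and Zhu
\cite{XZ19} adapted it to modulated photonic graphene. None of these tools
appears below.

\item \textbf{Multiple scales and correctors} \cite{BLP}. Arbunich and
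Sparber \cite{AS} treat a nonlinear version of \eqref{schr} for times
$O(\delta^{-1})$, using two correctors and a second, inhomogeneous Dirac
system; see also \cite{XZ20,Da}. Bal, Cazeaux, Massatt and Quinn \cite{BCMQ}
expand to all orders in tight-binding models, and their lowest-order case
has a single corrector. One corrector would also suffice for the linear
problem \eqref{schr}, and we regard this as the shortest route offered by
existing methods. It still requires solving cell problems, proving that
their solutions are regular, and computing and estimating a residual that
contains third derivatives of $\alpha$. Our proof constructs no auxiliary
functions and has no such residual.

\item \textbf{Perturbation of spectral projections.} In homogenization
theory, Birman and Suslina \cite{BS} compare the true and effective
propagators one quasi-momentum at a time. Dorodnyi \cite{Do} obtains in this
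way $L^2$ estimates at an arbitrary point of the dispersion relation. This
is the work closest to ours in structure, and Section \ref{sec:L2} makes the
same reduction. The comparison itself rests there on expansions of the
perturbed spectral projection and of the operator on its range. We replace
these by the single chain of inequalities \eqref{chain}.
\end{enumerate}

Two further ideas are borrowed. Working in the fixed basis $\Phi_1,\Phi_2$
is the $\bk\cdot\mathbf p$ method of solid state physics \cite{LK}.
Controlling the fast part of a solution by propagating a bound on its time
derivative is the principle behind ``well-prepared data'' in singular limits
of hyperbolic systems \cite{Kr,KM}. Our contribution is the observation that
here this bound is an exact conservation law, which gives both the long time
scale and the higher Sobolev norms.

\subsection{Outline of the paper}
Sections \ref{sec:periodic}--\ref{sec:2D} set up the problem and contain the
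few facts we need about periodic operators, Dirac points and the system
\eqref{dirac}. Theorem \ref{main} is stated in Section \ref{sec:main}.
Section \ref{sec:proof} reduces it to an estimate for a single wave,
Proposition \ref{onewave}, which is proved in Section \ref{sec:prop}. No
result of \cite{FW14} is used.

\subsection{Notation}
\begin{enumerate}
\item $L^2$ and $H^s$ are spaces of scalar or $\C^2$-valued functions on
$\R^2$.
\item $\langle f,g\rangle=\int_\Omega\overline f g$ and
$\no{f}=\langle f,f\rangle^{1/2}$, where $\Omega$ is a period cell.
\item The Fourier transform is normalized by
$f(\bx)=\int e^{i\xi\cdot\bx}\hat f(\xi)\,d\xi$.
\item $A\lesssim B$ means $A\le CB$, with $C$ depending only on the lattice,
$V$, the Dirac point and the Sobolev index.
\end{enumerate}

\section{Periodic Operators and Honeycomb Potentials}\label{sec:periodic}

The material of this section is standard; cf.\ \cite[\S XIII.16]{RS}.

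\subsection{The lattice and the operators $L$, $L_\kappa$}
Let $\Lambda=\Z\bv_1\oplus\Z\bv_2$, where
$\bv_{1,2}=\ell\,(\sqrt3/2,\pm1/2)$ and $\ell>0$. The dual lattice is
$\Lambda^*=\Z\bk_1\oplus\Z\bk_2$, with $\bk_i\cdot\bv_j=2\pi\delta_{ij}$.
Fix a vertex $\bK$ of the Brillouin zone, so that
$\bK\equiv\pm\frac13(\bk_1-\bk_2)$ modulo $\Lambda^*$. Let $V$ be smooth,
real and $\Lambda$-periodic, let $\mu_\star\in\R$, and put
\[
 L=H-\mu_\star .
\]
This operator is self-adjoint on $L^2$ with domain $H^2$. Thus, for
$f\in H^2$, $e^{-itL}f$ is the unique solution of
$i\partial_t\varphi=L\varphi$, $\varphi(0)=f$, in
$C(\R;H^2)\cap C^1(\R;L^2)$. From $-\Delta f=Lf+(\mu_\star-V)f$ we get
$\|f\|_{H^{j+2}}\lesssim\|Lf\|_{H^j}+\|f\|_{H^j}$. By iteration, $L^m$ has
domain $H^{2m}$ and
\begin{equation}\label{elliptic}
 \|f\|_{H^{2m}}\lesssim\sum_{n=0}^m\|L^nf\|_{L^2}.
\end{equation}

Let $L^2_\bK$ be the space of locally square integrable $f$ with
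$f(\bx+\bv)=e^{i\bK\cdot\bv}f(\bx)$ for $\bv\in\Lambda$, normed by $\no{f}$,
and let $H^2_\bK=L^2_\bK\cap H^2_{\rm loc}$. The plane waves
$e^{i\xi\cdot\bx}$, $\xi\in\bK+\Lambda^*$, are an orthogonal basis of
$L^2_\bK$. For $\kappa\in\R^2$ define, on this one space,
\begin{equation}\label{Lk}
 L_\kappa=-(\nabla+i\kappa)^2+V-\mu_\star=L_0+B_\kappa,\qquad
 B_\kappa=-2i\kappa\cdot\nabla+|\kappa|^2 .
\end{equation}
The operator $-(\nabla+i\kappa)^2$ is diagonal in the plane wave basis, with
eigenvalues $|\xi+\kappa|^2\to\infty$, and $V$ is bounded. So $L_\kappa$ is
self-adjoint with domain $H^2_\bK$, and its resolvent is compact and
continuous in $\kappa$. In particular its spectrum is discrete, and
$e^{-itL_\kappa}$ is strongly continuous in $\kappa$.

\subsection{Superposition of pseudo-periodic waves}
Fix $r>0$ such that the translates of the disc $U=\{|\kappa|\le r\}$ by
$\Lambda^*$ are disjoint. For $F\in L^2(U;L^2_\bK)$ set
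\[
 \cW[F](\bx)=\int_U e^{i\kappa\cdot\bx}F(\kappa)(\bx)\,d\kappa .
\]

\begin{lemma}\label{super}
We have $\|\cW[F]\|_{L^2}^2=\frac{(2\pi)^2}{|\Omega|}
\int_U\no{F(\kappa)}^2\,d\kappa$. If $F\in L^2(U;H^2_\bK)$, then
$e^{-itL}\cW[F]=\cW[e^{-itL_\kappa}F]$.
\end{lemma}

\begin{proof}
Write $F(\kappa)=\sum_{\xi\in\bK+\Lambda^*}F_\xi(\kappa)e^{i\xi\cdot\bx}$.
The Fourier transform of $\cW[F]$ is supported in the disjoint discs $\xi+U$
and equals $F_\xi(\kappa)$ at $\xi+\kappa$. The first claim is therefore
Plancherel's identity. By that claim and dominated convergence,
$\varphi(t)=\cW[e^{-itL_\kappa}F]$ belongs to $C^1(\R;L^2)$. Since
$L\,e^{i\kappa\cdot\bx}=e^{i\kappa\cdot\bx}L_\kappa$, it satisfies
$i\partial_t\varphi=L\varphi$, and hence lies in $C(\R;H^2)$. The second
claim follows by uniqueness.
\end{proof}

\subsection{Honeycomb symmetry}
Let $R$ be the clockwise rotation by $2\pi/3$, and put
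$\cR f(\bx)=f(R^{-1}\bx)$ and $\tau=e^{2\pi i/3}$. We call $V$ a
\emph{honeycomb lattice potential} if, for a suitable choice of origin, it is
also even and satisfies $\cR V=V$. We have
$\cR e^{i\xi\cdot\bx}=e^{iR\xi\cdot\bx}$, and $R$ permutes $\bK+\Lambda^*$.
Hence $\cR$ is unitary on $L^2_\bK$.

\section{Dirac points}\label{sec:points}

\begin{definition}\label{def}
Let $V$ be a honeycomb lattice potential. The pair $(\bK,\mu_\star)$ is a
\emph{Dirac point} if the nullspace of $L_0$ in $L^2_\bK$ has an orthonormal
basis $\Phi_1,\Phi_2$ with
\[
 \cR\Phi_1=\tau\Phi_1,\qquad \cR\Phi_2=\tau^2\Phi_2,\qquad
 \Phi_2(\bx)=\overline{\Phi_1(-\bx)} .
\]
\end{definition}

In \cite{FW14} the dispersion surfaces are also required to meet in a cone.
We shall not need this, so every potential allowed in
\cite[Theorem 5.1]{FW14} is allowed here. Examples come from
\cite[Theorem 5.1]{FW12}: if $V_h$ is a honeycomb lattice potential and
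$\int_\Omega e^{-i(\bk_1+\bk_2)\cdot\bx}V_h\,d\bx\ne0$, then
$V=\epsilon V_h$ has a Dirac point at each vertex, for all real $\epsilon$
outside a countable closed set.

The $\Phi_j$ are smooth by elliptic regularity. Being pseudo-periodic, they
are bounded together with all their derivatives. For $c\in\C^2$ we write
$\Phi c=c_1\Phi_1+c_2\Phi_2$. Since $L_0$ has discrete spectrum,
\begin{equation}\label{gap}
 \no{v}\lesssim\no{L_0v}\qquad\text{for all } v\in H^2_\bK
 \text{ orthogonal to }\Phi_1,\Phi_2 .
\end{equation}
Define
\begin{equation}\label{lambda}
 Z=-i(\partial_{x_1}+i\partial_{x_2}),\qquad
 \ls=\langle\Phi_2,Z\Phi_1\rangle .
\end{equation}
The next computation goes back to \cite[Proposition 4.1]{FW12}.

\begin{lemma}\label{matrix}
For $\kappa\in\R^2$, the matrix with entries
$\langle\Phi_j,-2i\kappa\cdot\nabla\Phi_l\rangle$ is
\[
 D(\kappa)=\begin{pmatrix}0&\overline{\ls}\,(\kappa_1+i\kappa_2)\\
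 \ls\,(\kappa_1-i\kappa_2)&0\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
$Z$ multiplies $e^{i\xi\cdot\bx}$ by $\xi_1+i\xi_2$, and replacing $\xi$ by
$R\xi$ multiplies this number by $\overline\tau$. Hence $\cR Z=\tau Z\cR$,
and $\cR(Z\Phi_l)=\tau^{l+1}Z\Phi_l$. Distinct eigenspaces of $\cR$ are
orthogonal, so $\langle\Phi_j,Z\Phi_l\rangle=0$ unless $(j,l)=(2,1)$.
Finally,
$-2i\kappa\cdot\nabla=(\kappa_1-i\kappa_2)Z+(\kappa_1+i\kappa_2)Z^*$.
\end{proof}

\begin{remark}
The constant \eqref{lambda} is that of \cite{FW14}. Indeed, if
$\Phi_1=\sum_\xi\gamma_\xi e^{i\xi\cdot\bx}$, then
$\Phi_2=\sum_\xi\overline{\gamma_\xi}\,e^{i\xi\cdot\bx}$, so
$\ls=|\Omega|\sum_\xi\gamma_\xi^2(\xi_1+i\xi_2)$. Since
$\gamma_{R\xi}=\overline\tau\gamma_\xi$, the summand is constant on
$R$-orbits. Thus $\ls$ is $3|\Omega|$ times the sum over one point of each
orbit, which is the formula for normalized $\Phi_1$ in
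\cite[Section 7.1]{FW14}.
\end{remark}

\section{The 2D Dirac system}\label{sec:2D}

A function $a=(a_1,a_2)$ solves \eqref{dirac} exactly when
$i\partial_t\hat a=D(\kappa)\hat a$. The solution with data $a_0$ is
therefore
\begin{equation}\label{sol}
 a(\bx,t)=\int_{\R^2}e^{i\kappa\cdot\bx}\,e^{-itD(\kappa)}\,
 \hat a_0(\kappa)\,d\kappa .
\end{equation}
As $D(\kappa)$ is Hermitian, the $L^2$ norms of $a$ and of its spatial
derivatives are constant in time. The system is also invariant under
scaling: if $\alpha$ is a solution, so is
\begin{equation}\label{scale}
 a(\bx,t)=\delta\,\alpha(\delta\bx,\delta t),\qquad\text{and}\qquad
 \|\partial^\beta a_0\|_{L^2}=\delta^{|\beta|}\|\partial^\beta\alpha_0\|_{L^2}.
\end{equation}

\section{Effective dynamics; statement of Theorem \ref{main}}\label{sec:main}

\begin{theorem}\label{main}
Let $V$ be a honeycomb lattice potential with a Dirac point
$(\bK,\mu_\star)$. Let $s\ge2$ be an even integer, let $\alpha_0\in H^s$,
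and let $\alpha$ solve \eqref{dirac} with data $\alpha_0$. For
$0<\delta\le1$, the problem \eqref{schr}--\eqref{data} has a unique solution
in $C(\R;H^2)\cap C^1(\R;L^2)$. It has the form \eqref{form}, where
$\eta^\delta(\cdot,0)=0$ and
\begin{equation}\label{est}
 \|\eta^\delta(\cdot,t)\|_{H^s}\lesssim(\delta+\delta^2|t|)\,
 \|\alpha_0\|_{H^s}\qquad\text{for all }t\in\R .
\end{equation}
In particular, let $\alpha_0$ be a Schwartz function, let
$\rho,\varepsilon>0$, and let $0<\nu<\min(1,\varepsilon)$. Then for every
multi-index $\beta$,
\begin{equation}\label{FW}
 \sup_{0\le t\le\rho\,\delta^{-2+\varepsilon}}
 \|\partial_\bx^\beta\eta^\delta(\cdot,t)\|_{L^2}=o(\delta^{\nu})
 \qquad\text{as }\delta\to0 .
\end{equation}
\end{theorem}

Statement \eqref{FW} is \cite[Theorem 5.1]{FW14}. It follows from
\eqref{est} with any even $s\ge\max(2,|\beta|)$, because
$\delta+\delta^2t\le\delta+\rho\,\delta^\varepsilon$ on the interval in
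question.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $a$ be given by \eqref{scale}. The data \eqref{data} are
$\Phi a_0\in H^s$, so the unique solution is
$e^{-i\mu_\star t}e^{-itL}(\Phi a_0)$. Thus \eqref{form} holds with
$\eta^\delta$ equal to
\[
 \eta(t)=e^{-itL}(\Phi a_0)-\Phi a(t).
\]
By \eqref{elliptic} and \eqref{scale}, it is enough to prove, for every
$a_0\in H^s$, the two bounds
\begin{align}
 \|L^n\eta(t)\|_{L^2}&\lesssim\|\nabla a_0\|_{H^{s-1}},
 \qquad 1\le n\le s/2,\label{high}\\
 \|\eta(t)\|_{L^2}&\lesssim\|\nabla a_0\|_{L^2}+|t|\,\|\Delta a_0\|_{L^2}.
 \label{low}
\end{align}
The parameter $\delta$ plays no further role.

\subsection{Estimation of $\|L^n\eta(t)\|_{L^2}$}
Since $L\Phi_j=0$,
\[
 L(\Phi a)=-\sum_{j=1}^2\big(2\nabla\Phi_j\cdot\nabla a_j+\Phi_j\Delta a_j\big).
\]
Hence $\|L^n(\Phi a(t))\|_{L^2}\lesssim\|\nabla a(t)\|_{H^{2n-1}}
=\|\nabla a_0\|_{H^{2n-1}}$ for all $t$. The unitary group $e^{-itL}$
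commutes with $L$, so
\[
 \|L^n\eta(t)\|_{L^2}\le\|L^n(\Phi a_0)\|_{L^2}+\|L^n(\Phi a(t))\|_{L^2}.
\]
This proves \eqref{high}.

\subsection{Estimation of $\|\eta(t)\|_{L^2}$}\label{sec:L2}
The error $\eta$ is linear in $a_0$, and restricting $\hat a_0$ to a set does
not increase the right side of \eqref{low}. We may therefore assume that
$\hat a_0$ vanishes either on the disc $U$ or off it. In the first case,
\[
 \|\eta(t)\|_{L^2}\le\|\Phi a_0\|_{L^2}+\|\Phi a(t)\|_{L^2}
 \lesssim\|a_0\|_{L^2}\le r^{-1}\|\nabla a_0\|_{L^2}.
\]
In the second case, \eqref{sol} gives
$\Phi a(t)=\cW[\Phi e^{-itD(\kappa)}\hat a_0]$, and by Lemma \ref{super}
\[
 \|\eta(t)\|_{L^2}^2=\frac{(2\pi)^2}{|\Omega|}\int_U
 \big\|e^{-itL_\kappa}\Phi\hat a_0(\kappa)
 -\Phi e^{-itD(\kappa)}\hat a_0(\kappa)\big\|_\Omega^2\,d\kappa .
\]
So \eqref{low} follows from Plancherel's identity and the next proposition,
applied with $c=\hat a_0(\kappa)$.

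\begin{proposition}\label{onewave}
For all $\kappa\in U$, $c\in\C^2$ and $t\in\R$,
\[
 \big\|e^{-itL_\kappa}\Phi c-\Phi e^{-itD(\kappa)}c\big\|_\Omega
 \lesssim\big(|\kappa|+|t|\,|\kappa|^2\big)\,|c| .
\]
\end{proposition}

\section{Proof of Proposition \ref{onewave}}\label{sec:prop}

Take $|c|=1$ and split the exact solution orthogonally:
\[
 u(t)=e^{-itL_\kappa}\Phi c=\Phi b(t)+v(t),\qquad
 b_j=\langle\Phi_j,u\rangle .
\]
Then $b(0)=c$ and $|b(t)|\le\no{u(t)}=1$. Since $L_0\Phi_j=0$,
\begin{equation}\label{small}
 L_\kappa\Phi_j=B_\kappa\Phi_j,\qquad \no{B_\kappa\Phi_j}\lesssim|\kappa| .
\end{equation}

\subsection{Estimation of $v(t)$}
The identity
$\no{(\nabla+i\kappa)u}^2=\langle u,(L_\kappa+\mu_\star-V)u\rangle$ gives
$\no{\nabla u}\lesssim\no{L_\kappa u}+\no{u}$, and so
$\no{B_\kappa u}\lesssim|\kappa|\,(\no{L_\kappa u}+\no{u})$. Using
\eqref{gap} and $L_0v=L_0u$, we obtain
\begin{equation}\label{chain}
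 \no{v}\lesssim\no{L_0u}\le\no{L_\kappa u}+\no{B_\kappa u}
 \lesssim\no{L_\kappa u}+|\kappa|\,\no{u}.
\end{equation}
\emph{Both terms on the right are conserved.} By \eqref{small}, they are
$O(|\kappa|)$ at $t=0$. Therefore
\begin{equation}\label{v}
 \no{v(t)}\lesssim|\kappa|\qquad\text{for all }t\in\R .
\end{equation}

\subsection{Estimation of $b(t)$}
By \eqref{small}, the symmetry of $L_\kappa$ and $B_\kappa$, and Lemma
\ref{matrix},
\[
 i\,\frac{db_j}{dt}=\langle\Phi_j,L_\kappa u\rangle
 =\langle B_\kappa\Phi_j,\Phi b+v\rangle
 =\big(D(\kappa)b\big)_j+|\kappa|^2b_j+\langle B_\kappa\Phi_j,v\rangle .
\]
The last two terms are $O(|\kappa|^2)$, by \eqref{small} and \eqref{v}. Since
$e^{itD(\kappa)}$ is unitary, the derivative of $e^{itD(\kappa)}b(t)$ is
$O(|\kappa|^2)$. Integrating,
\begin{equation}\label{b}
 |b(t)-e^{-itD(\kappa)}c|\lesssim|t|\,|\kappa|^2 .
\end{equation}
Adding \eqref{v} and \eqref{b} proves Proposition \ref{onewave}, and Theorem
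\ref{main} follows. \qed

\begin{remark}
The proof of \eqref{low} used the smoothness of $V$ only to know that the
$\Phi_j$ are bounded. As $H^2_\bK\subset L^\infty$, the bound \eqref{low}
remains true for bounded measurable $V$.
\end{remark}

\begin{remark}
The honeycomb symmetry served only to compute $D(\kappa)$. The same proof
applies to any Floquet--Bloch eigenvalue of any smooth real periodic
potential, with $D(\kappa)$ defined as the matrix of $-2i\kappa\cdot\nabla$
in an orthonormal basis of the eigenspace. This covers transport at the group
velocity for a simple eigenvalue, and the tilted Dirac systems of deformed
honeycombs mentioned in \cite[Section 1.1]{FW14}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} {\sc J.~Arbunich and C.~Sparber}, {\em Rigorous derivation of
nonlinear Dirac equations for wave propagation in honeycomb structures},
J. Math. Phys., 59 (2018), 011509; arXiv:1610.08542.

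\bibitem{BCMQ} {\sc G.~Bal, P.~Cazeaux, D.~Massatt, and S.~Quinn},
{\em Effective Hamiltonians and asymptotic band coupling}, arXiv:2611.28328.

\bibitem{BLP} {\sc A.~Bensoussan, J.-L.~Lions, and G.~Papanicolaou},
{\em Asymptotic Analysis for Periodic Structures}, North-Holland, 1978.

\bibitem{BS} {\sc M.~Sh.~Birman and T.~A.~Suslina}, {\em Operator error
estimates in the homogenization problem for nonstationary periodic
equations}, St. Petersburg Math. J., 20 (2009), pp.~873--928.

\bibitem{CN} {\sc A.~H.~Castro Neto, F.~Guinea, N.~M.~R.~Peres,
K.~S.~Novoselov, and A.~K.~Geim}, {\em The electronic properties of
graphene}, Rev. Mod. Phys., 81 (2009), pp.~109--162.

\bibitem{Da} {\sc E.~Danesi}, {\em Rigorous derivation of an effective model
for periodic Schr\"odinger equations with linear band crossing of Dirac
type}, arXiv:2603.17747.

\bibitem{Do} {\sc M.~Dorodnyi}, {\em High-energy homogenization of a
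multidimensional nonstationary Schr\"odinger equation}, arXiv:2301.05907.

\bibitem{FW12} {\sc C.~L.~Fefferman and M.~I.~Weinstein}, {\em Honeycomb
lattice potentials and Dirac points}, J. Amer. Math. Soc., 25 (2012),
pp.~1169--1220.

\bibitem{FW14} {\sc C.~L.~Fefferman and M.~I.~Weinstein}, {\em Wave packets
in honeycomb structures and two-dimensional Dirac equations}, Comm. Math.
Phys., 326 (2014), pp.~251--286; arXiv:1212.6072, whose numbering we follow.

\bibitem{KM} {\sc S.~Klainerman and A.~Majda}, {\em Singular limits of
quasilinear hyperbolic systems with large parameters and the incompressible
limit of compressible fluids}, Comm. Pure Appl. Math., 34 (1981),
pp.~481--524.

\bibitem{Kr} {\sc H.-O.~Kreiss}, {\em Problems with different time scales for
partial differential equations}, Comm. Pure Appl. Math., 33 (1980),
pp.~399--439.

\bibitem{LK} {\sc J.~M.~Luttinger and W.~Kohn}, {\em Motion of electrons and
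holes in perturbed periodic fields}, Phys. Rev., 97 (1955), pp.~869--883.

\bibitem{RS} {\sc M.~Reed and B.~Simon}, {\em Methods of Modern Mathematical
Physics IV: Analysis of Operators}, Academic Press, 1978.

\bibitem{XZ19} {\sc P.~Xie and Y.~Zhu}, {\em Wave packet dynamics in slowly
modulated photonic graphene}, arXiv:1903.04187.

\bibitem{XZ20} {\sc P.~Xie and Y.~Zhu}, {\em Wave packets in the fractional
nonlinear Schr\"odinger equation with a honeycomb potential},
arXiv:2006.05928.

\end{thebibliography}
\end{document}
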